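\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\FF}{\mathfrak F}
\newcommand{\MM}{\mathfrak M}
\newcommand{\tr}{\mathbf t}

\title[Backbone scaling limits for general offspring laws]{Backbone scaling limits for random walks on critical and invasion trees: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical offspring laws for which the random walk on the incipient infinite cluster, projected on the backbone, has a scaling limit. They are those whose branching mechanism is regularly varying with an index $\alpha\in[1,2]$. For an arbitrary critical law we describe all subsequential limits. On the invasion percolation cluster of a Galton--Watson tree, a continuous scaling limit exists if and only if the offspring law is attracted to a stable law of index $\alpha\in(1,2]$. For $\alpha\le1$ the projected walk obeys a law of large numbers instead.
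\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the simple random walk on the Incipient Infinite Cluster (IIC) and on the Invasion Percolation Cluster (IPC) of a Galton--Watson tree. Each cluster has one infinite ray, the backbone, and its finite branches act as traps for the projection of the walk on that ray. Ben Arous, Cabezas and Fribergh \cite{BCF} treated the binary tree. They showed that the projection converges, on the spatial scale $T^{1/3}$, to a Spatially Subordinated Brownian Motion (SSBM) in the sense of \cite{BCCR}, or to a variant of one for the IPC. They expected the result for the IIC to hold whenever the variance is finite. We ask for which offspring laws a scaling limit exists at all.

The study of the walk on the IIC began with Kesten \cite{Kes}. Estimates were obtained by Barlow and Kumagai \cite{BK}, and by Croydon and Kumagai \cite{CK} for offspring laws attracted to a stable law of index $\alpha\in(1,2]$. Scaling limits on large critical trees are due to Croydon \cite{C08,C10}; see \cite{AL} for a quenched version. The invariance principles of \cite{ALW,C18} turn the convergence of trees to a locally compact limit into the convergence of walks. With the limits of infinite trees in \cite{Duq}, they give a route to the IIC limit when $\alpha\in(1,2]$, and we do not regard the existence of that limit as the novelty here. They do not address necessity, nor the case $\alpha=1$, where the tree condenses \cite{KR}.

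For the IIC we give a necessary and sufficient condition, with no prior assumption on the critical law. It comes from a limit theorem for arbitrary sequences of critical laws, which holds even when the associated L\'evy tree \cite{DLG} is not locally compact. At $\alpha=1$ the walk localizes at an exponentially distributed position. This resembles the behaviour of trap models with slowly varying tails \cite{CM}.

The IPC of a regular tree is described in \cite{AGHS,AGM}. On Galton--Watson trees, the weights along the backbone were studied in \cite{MPR}, and the volume growth for power-law tails in \cite{GH}. To our knowledge no limit theorem for the walk was known beyond regular trees. We characterize the offspring laws for which a continuous limit exists, and we find the displacement in all the remaining stable domains of attraction. We do not classify the discontinuous or deterministic limits of the IPC walk for offspring laws outside these domains.

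As in \cite{BCF,BCCR}, we write the projected walk as a time change of Brownian motion. We do not, however, take a limit of the branches as metric spaces. We show instead that the law of a trap is governed by the equation $\ell w''=\psi(w)-\lambda\ell$, where $\psi$ is the branching mechanism. This equation has a unique admissible solution, and $\psi$ can be recovered from it. The idea of turning the series and parallel laws into a differential equation for a Laplace transform appears in the work of Curien and Le Gall \cite{CLG} on the conductance of a random tree.

\section{Statement of Results}

Our trees consist of the backbone $\N_0$ and a finite branch $\B_x$, with $|\B_x|$ edges, rooted at each $x\in\N_0$. Let $Y$ be the discrete-time simple random walk started at $0$. Put $X_t=x$ when $Y_{\lfloor t\rfloor}\in\B_x$, and $X^*_t=\max_{t'\le t}X_{t'}$. All limit theorems are under the annealed law. Convergence in finite-dimensional distributions (f.d.d.) refers to times $t>0$. Locally uniform convergence means that, along any sequence, the processes can be coupled to converge almost surely, uniformly on compact subsets of $[0,\infty)$.

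\subsection{Results for the Incipient Infinite Cluster}

Let $f(z)\not\equiv z$ be a probability generating function with $0<f'(1)\le1$. In an \emph{$f$-branch} the root has $N$ children, where $\E z^N=f'(z)/f'(1)$, and these are the roots of independent Galton--Watson trees with generating function $f$. Set
\[
\Psi(u)=f(1-u)-1+u .
\]
The function $\Psi'$ is nondecreasing, concave and positive on $(0,1]$.

If $f$ is critical, that is $f'(1)=1$, the IIC is the tree whose branches are independent $f$-branches \cite{Kes}. For large $T$, define $u=u(T)$ and $n=n(T)$ by
\begin{equation}\label{scale}
T=\frac{2}{u\Psi'(u)^2},\qquad n=\frac1{\Psi'(u)} .
\end{equation}
Then $u=2n^2/T\to0$ and $n\to\infty$. The processes $Z^\psi$ in our first theorem are defined below.

\begin{theorem}\label{thm:IIC}
For the IIC of any critical $f$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $a(T)>0$, the process $(X_{Tt}/a(T))_{t>0}$ converges in f.d.d., as $T\to\infty$, to a real-valued process $Z$ with $\Pb(Z_t>0)>0$ for some $t$.
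\item[(ii)] $\Psi$ is regularly varying at $0$, with some index $\alpha\in[1,2]$.
\end{enumerate}
In that case $(X_{Tt}/n(T))_t$ converges to $Z^\psi$ with $\psi(v)=v^\alpha/\alpha$. If $\alpha>1$, the limit is continuous and the convergence is locally uniform. If $\alpha=1$, then $Z^\psi_t=\zeta$ for all $t>0$, where $\zeta$ is exponential with mean one.
\end{theorem}

For $\alpha\in(1,2]$, condition (ii) says that the offspring law is in the domain of attraction of an $\alpha$-stable law \cite[Ch.~XIII, XVII]{Fel}. Then $n(T)$ is regularly varying with index $(\alpha-1)/(2\alpha-1)$. For finite variance $\sigma^2$ we have $n(T)\sim(T/2\sigma^2)^{1/3}$, which is the case anticipated in \cite{BCF}.

We now describe the limits. Let $\FF$ be the set of nonzero Bernstein functions on $(0,\infty)$, that is, Laplace exponents of possibly killed subordinators, with the topology of pointwise convergence. Let $\MM$ be the set of functions $\psi(v)=\int_0^v\psi'$ with $\psi'\in\FF$, and write $\psi'(0)$ for $\psi'(0+)$. Let $P_t$ be the semigroup of the process $L$ made of $d$ independent Feller diffusions with generator $\ell\,\partial_\ell^2$. Thus
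\begin{equation}\label{feller}
P_t\big[e^{-c\cdot\ell}\big]=\exp\Big(-\sum_{j=1}^d\frac{c_j\ell_j}{1+tc_j}\Big),\qquad c,\ell\in\R_+^d .
\end{equation}

\begin{proposition}\label{prop:w}
Let $\psi\in\MM$. For each $d\ge1$ and $\lambda\in(0,\infty)^d$ there is a unique continuous function $w=w^\lambda_\psi:\R_+^d\to\R_+$ such that $\psi(w(\ell))\le\lambda\cdot\ell$ and
\begin{equation}\label{mild}
w(\ell)=P_tw(\ell)+t\,\lambda\cdot\ell-\int_0^tP_{t'}[\psi(w)](\ell)\,dt',\qquad t\ge0 .
\end{equation}
There is a unique measure $\Pi_\psi$ on $\FF$ such that, for all $d,\lambda,\ell$,
\begin{equation}\label{Pi}
\int\big(1-e^{-\sum_j\ell_jF(\lambda_j)}\big)\,\Pi_\psi(dF)=\Lambda^\lambda_\psi(\ell):=\psi'(w^\lambda_\psi(\ell))-\psi'(0).
\end{equation}
Moreover $F(0+)=0$ for $\Pi_\psi$-almost every $F$.
\end{proposition}

Equation \eqref{mild} is the mild form of $\sum_j\ell_j\partial_j^2w=\psi(w)-\lambda\cdot\ell$.

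Let $B$ be reflected Brownian motion on $\R_+$ with generator $d^2/dx^2$, started at $0$. Let $l(x,t)$ be its occupation density and $\tau_x$ its hitting times. Independently, take a Poisson process of traps $(x_i,F_i)$ with intensity $dx\,\Pi_\psi(dF)$, and an exponential variable $\zeta$ of rate $\psi'(0)$, with $\zeta=\infty$ if this rate is zero. Given these, let $S^i$ be independent subordinators with exponents $F_i$. Define
\begin{equation}\label{ssbm}
\phi_t=\begin{cases}\sum_iS^i(l(x_i,t)),&t<\tau_\zeta,\\ \infty,&t\ge\tau_\zeta,\end{cases}
\qquad Z^\psi_t=B(\phi^{-1}_t),
\end{equation}
where $\phi^{-1}_t=\inf\{t':\phi_{t'}>t\}$. This is an SSBM, absorbed at an infinitely deep trap $\zeta$.

For sequences $f_k$, $n_k$, $T_k$ we always write
\begin{equation}\label{array}
u_k=\frac{2n_k^2}{T_k},\qquad \psi_k(v)=\frac{n_k}{u_k}\Psi_k(u_kv),\qquad X^k_t=\frac{X_{T_kt}}{n_k},
\end{equation}
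and we assume that $n_k\to\infty$ and $u_k\to0$. By $\psi_k\to\psi$ we mean that $\psi_k'\to\psi'$ pointwise on $(0,\infty)$. By monotonicity this convergence is locally uniform.

\begin{theorem}\label{thm:array}
Let $X^k$ be the rescaled walk on the IIC of a critical $f_k$, and suppose that $\psi_k'(1)$ stays in a compact subset of $(0,\infty)$. Then every subsequence of $(\psi_k)$ has a limit point in $\MM$, and $X^k$ converges in f.d.d.\ if and only if $\psi_k$ converges. If $\psi_k\to\psi$, the limit is $Z^\psi$. If also $\psi'(\infty)=\infty$, then $Z^\psi$ is continuous and the convergence is locally uniform. Every $\psi\in\MM$ occurs, and the law of $Z^\psi$ determines $\psi$.
\end{theorem}

The choice \eqref{scale} gives $\psi_k'(1)=1$, so it is the right scale for every law.

\begin{corollary}\label{cor:all}
For any critical $f$, every sequence $T\to\infty$ has a subsequence along which $(X_{Tt}/n(T))_{t>0}$ converges in f.d.d.\ to some $Z^\psi$. Moreover $X^*_T/n(T)$ is tight in $(0,\infty)$ as $T\to\infty$.
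\end{corollary}

\subsection{Results for the Invasion Percolation Cluster}

Let $\nu$ be an offspring law with generating function $g$ and mean $m\in(1,\infty]$. Condition the Galton--Watson tree to be infinite and give its edges independent uniform weights. Starting from the root, repeatedly add the boundary edge of least weight. The resulting tree is the IPC. When $m<\infty$, the symbols $\Psi$ and $n(T)$ refer to critical percolation on the tree, that is, to $f(z)=g(1-(1-z)/m)$.

\begin{theorem}\label{thm:IPC}
For the IPC of any such $\nu$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $a(T)>0$, the process $(X_{Tt}/a(T))_{t\ge0}$ converges locally uniformly to a continuous process which is almost surely not identically zero.
\item[(ii)] $\nu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$.
\end{enumerate}
In that case $(X_{Tt}/n(T))_{t\ge0}$ converges locally uniformly to $\tilde Z^\psi$ with $\psi(v)=v^\alpha/\alpha$.
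\end{theorem}

To define $\tilde Z^\psi$, put for $y>0$
\[
\psi^{[y]}(v)=\psi(y+v)-\psi(y)-v\,\frac{\psi(y)}y,\qquad r_\psi(y)=(\psi^{[y]})'(0)=\psi'(y)-\frac{\psi(y)}y,
\]
and suppose that $\int_1^\infty dy/(yr_\psi(y))<\infty$. Take a Poisson process $\mathcal Y$ of intensity $dy/y$ on $(0,\infty)$, with independent standard exponential marks $e_y$. Tile $\R_+$ with intervals of lengths $e_y/r_\psi(y)$, in decreasing order of $y\in\mathcal Y$, and let $y(x)$ be the label of the interval containing $x$. Then $\tilde Z^\psi$ is given by \eqref{ssbm}, with $\zeta=\infty$ and with traps of conditional intensity $dx\,\Pi_{\psi^{[y(x)]}}(dF)$. For $\alpha=2$, the process $y(\cdot)/2$ is the Poisson lower envelope of \cite{AGHS}.

Heavier tails lead to a different behaviour. Let $\theta_*$ be the survival probability of the tree. For $\theta\in(0,\theta_*)$, define $q$ by $1-g(1-q)=\theta$, and set
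\begin{equation}\label{kappa}
\begin{gathered}
\kappa(\theta)=\theta-qg'(1-q)=\int_0^qz\,g''(1-z)\,dz,\\
r(\theta)=\frac{\kappa(\theta)}{\theta},\qquad M(\theta)=\frac1{\kappa(\theta)},\qquad K(\theta)=\int_\theta^{\theta_*}M(y)\,dy .
\end{gathered}
\end{equation}
Let $\theta_T$ be the unique solution of $K(\theta)M(\theta)=T$.

\begin{theorem}\label{thm:LLN}
If $K(\theta)r(\theta)\to\infty$ as $\theta\to0$, then on the IPC $X_T/K(\theta_T)\to1$ in probability. This applies whenever $\nu$ is in the domain of attraction of a stable law of index $\alpha\in(0,1]$. For $\alpha<1$ it gives $X_T/\log T\to1/(1-\alpha)$.
\end{theorem}

For $\alpha>1$ the walks on the two clusters live on the same scale. At $\alpha=1$ this can fail. If $\nu(j)\sim cj^{-2}(\log j)^{-1-\beta}$ with $\beta>0$, then $\Psi'(u)\asymp|\log u|^{-\beta}$ and $r(\theta)\asymp|\log\theta|^{-1-\beta}$. So $X_T$ is of order $(\log T)^\beta$ on the IIC, and of order $(\log T)^{\beta+2}$ on the IPC.

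\subsection{Organization of the paper}

Section~\ref{s:rtrw} reduces convergence of the walk to convergence of a clock. Section~\ref{s:traps} finds the limit of a trap and proves Proposition~\ref{prop:w}. Section~\ref{s:IIC} treats the IIC and Section~\ref{s:IPC} the IPC. We use Karamata's theorems and the monotone density theorem \cite[Ch.~1]{BGT} freely. The letters $c,C$ denote positive constants that may change from line to line.

\section{Randomly trapped random walks}\label{s:rtrw}

Let $\tr$ be a finite rooted tree with $|\tr|$ vertices, and join its root to a new vertex. Let $\eta$ be the return time of the walk started at the new vertex, so that $\E\eta=2|\tr|$. Put $G(\lambda)=1-\E e^{-\lambda\eta}$. Conditioning on the step taken from the root of $\tr$ gives
\begin{equation}\label{rec}
G=\frac{s+\Gamma}{1+\Gamma},\qquad s=1-e^{-2\lambda},
\end{equation}
where $\Gamma$ is the sum of the functions $G$ of the subtrees rooted at the children of the root. By induction, $G$ and $\Gamma$ are at most $s|\tr|$.

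Let $F_x$ be the sum of the functions $G$ of the trees attached to the backbone vertex $x$. It is the exponent of a compound Poisson process $S^x$ which, at rate one for each of these trees, adds the duration of an excursion into it. Given the branches, take the $S^x$ independent of each other and of $B$.

Fix $n,T>0$ and observe $B$ on the lattice $n^{-1}\N_0$, as in \cite{Sto}. Measured by the local time $n\,l(x/n,\cdot)$, it moves from $x/n$ to each neighbouring lattice point at rate one. All edges at $x$ are therefore chosen at the same rate, and we can build $Y$ from the lattice moves of $B$ and the excursions counted by the $S^x$. Let $J_t$ be the number of lattice moves by time $t$, and put
\[
\phi^{n,T}_t=\frac1T\sum_xS^x\big(n\,l(x/n,t)\big).
\]
By time $t$ the walk $Y$ has made $T\phi^{n,T}_t+J_t$ steps. Hence
\begin{equation}\label{timechange}
\Big|\frac{X_{Tt}}n-B\big((\phi^{n,T}+J/T)^{-1}_t\big)\Big|\le\frac2n .
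\end{equation}
We also have
\begin{equation}\label{mean}
\E\big[\phi^{n,T}_t\mid B,(\B_x)_x\big]=\frac{2n}T\sum_xl(x/n,t)\,|\B_x| .
\end{equation}

Let $0=t_0<\dots<t_d$ and $\lambda_1>\dots>\lambda_d>\lambda_{d+1}=0$, and write $\Delta l(x)=(l(x,t_j)-l(x,t_{j-1}))_{j\le d}$. If the branches are independent, then
\begin{equation}\label{product}
\E\Big[e^{-\sum_j(\lambda_j-\lambda_{j+1})\phi^{n,T}_{t_j}}\Bigm|B\Big]=\prod_x\Big(1-\frac1n\Lambda_x(\Delta l(x/n))\Big),
\end{equation}
where
\begin{equation}\label{Lx}
\Lambda_x(\ell)=n\,\E\big[1-e^{-n\sum_j\ell_jF_x(\lambda_j/T)}\big].
\end{equation}
These transforms include all mixed moments of the variables $e^{-\phi^{n,T}_{t}}$. They therefore control convergence in law in $[0,\infty]^d$. We write $\phi^k=\phi^{n_k,T_k}$.

\begin{lemma}\label{lem:invert}
Let $\phi$ be a nondecreasing right-continuous $[0,\infty]$-valued process, defined jointly with $B$, with $\phi_t\to\infty$. Suppose that $(B,\phi^k_{t_1},\dots,\phi^k_{t_d})$ converges in law to $(B,\phi_{t_1},\dots,\phi_{t_d})$ for all $t_1,\dots,t_d>0$. Then there is a coupling in which, almost surely, at every continuity point $t>0$ of $\phi^{-1}$,
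\[
X^k_t\to B(\phi^{-1}_t),\qquad \max_{[0,t]}X^k\to\max_{[0,\phi_t^{-1}]}B .
\]
If $\phi$ is strictly increasing as long as it is finite, then $B\circ\phi^{-1}$ is continuous and $X^k$ converges to it locally uniformly.
\end{lemma}

\begin{proof}
The variable $J_t$ is of order $n_k^2=o(T_k)$ in probability. By Skorohod's representation we may assume that the Brownian paths converge locally uniformly and that $\phi^k_t+J_t/T_k\to\phi_t$ for all rational $t>0$. The inverses then converge at the continuity points $t>0$ of $\phi^{-1}$. In the last case $\phi^{-1}$ is continuous and vanishes at $0$, so by monotonicity the inverses converge locally uniformly. Now use \eqref{timechange} and the construction of $Y$.
\end{proof}

\section{Convergence of the traps}\label{s:traps}

In this section $f_k$ is critical or subcritical, and $\psi_k\to\psi\in\MM$ in the notation \eqref{array}. We often omit $k$ from $n,u,T,f,\Psi$. Each $\psi\in\MM$ is a convex increasing bijection of $\R_+$. The concavity of $\psi'$ gives
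\begin{equation}\label{conc}
v\psi'(v)\le2\psi(v),\qquad \psi(\gamma v)\le\gamma^2\psi(v)\quad(\gamma\ge1).
\end{equation}

Every $\psi\in\MM$ is such a limit with critical $f_k$. To see this, take $n=k$ and $u=1/k$. Let $N$ be Poisson with random mean $\Sigma_{1/k}/u$, where $\Sigma$ is a subordinator with exponent $\psi'(v)-\psi'(0)e^{-kv}$. Give the value $j+1$ probability $\Pb(N=j)/(j+1)$, and give the remaining mass to $0$. This offspring law is critical, and $\psi_k'(v)=n\E[1-(1-uv)^N]\to\psi'(v)$.

\subsection{The equation for a single tree}

Fix $\lambda\in(0,\infty)^d$. Let $G_j,\Gamma_j,s_j$ be the quantities in \eqref{rec}, evaluated at $\lambda_j/T$, for a Galton--Watson tree with generating function $f_k$. Put
\[
W(\ell)=\E[1-e^{-\ell\cdot G}],\qquad w_k(\ell)=W(n\ell)/u .
\]

\begin{proposition}\label{prop:conv}
The function $w$ of Proposition~\ref{prop:w} exists and is unique, and $w_k\to w$ locally uniformly.
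\end{proposition}

\begin{proof}
\emph{Compactness.} Since $G_j\le s_j|\tr|$, we have $W(\ell)\le U:=1-\E e^{-(\ell\cdot s)|\tr|}$. The branching property gives $1-U=e^{-\ell\cdot s}f(1-U)$, that is,
\[
\Psi(U)=(1-e^{-\ell\cdot s})f(1-U)\le\ell\cdot s .
\]
As $s_j\le u\lambda_j/n^2$, it follows that
\begin{equation}\label{upper}
\psi_k(w_k(\ell))\le\lambda\cdot\ell .
\end{equation}
The functions $w_k$ are nondecreasing and subadditive. By \eqref{upper} they are equicontinuous and bounded by $C(1+|\ell|)$. Let $w$ be a locally uniform limit point.

\emph{The equation.} By the branching property again,
\[
\E e^{-\ell\cdot\Gamma}=f(1-W(\ell))=1-W(\ell)+\Psi(W(\ell)).
\]
By \eqref{feller}, applying $P_1$ to this function gives $\E\exp(-\sum_j\ell_j\Gamma_j/(1+\Gamma_j))$. Inserting \eqref{rec}, we obtain $W=P_1W-P_1[\Psi(W)]+R$, where
\[
R(\ell)=\E\Big[e^{-\sum_j\ell_j\Gamma_j/(1+\Gamma_j)}\Big(1-e^{-\sum_j\ell_js_j/(1+\Gamma_j)}\Big)\Big].
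\]
After rescaling this reads
\begin{equation}\label{discrete}
w_k=P_{1/n}w_k-\tfrac1nP_{1/n}[\psi_k(w_k)]+\tfrac1nR_k,\qquad R_k(\ell)=\tfrac nuR(n\ell)\in[0,\lambda\cdot\ell].
\end{equation}
We have $\E[1-e^{-n\ell\cdot\Gamma}]\le uw_k(\ell)\to0$, so $n\Gamma_j\to0$ in probability. Also $ns_j\to0$ and $n^2s_j/u\to\lambda_j$. Therefore $R_k\to\lambda\cdot\ell$ locally uniformly.

Iterate \eqref{discrete} $\lfloor nt\rfloor$ times. All the functions involved grow at most linearly, uniformly in $k$, and $L$ is a continuous square-integrable martingale. So we may pass to the limit, and we get \eqref{mild}.

\emph{Uniqueness.} Let $w,\tilde w$ be two solutions, start $L$ from $\ell$, and put $\delta(t)=\E|w-\tilde w|(L_t)$. By \eqref{mild},
\[
(w-\tilde w)(L_t)-\int_0^t\big(\psi(w)-\psi(\tilde w)\big)(L_{t'})\,dt'
\]
is a continuous square-integrable martingale. Convexity gives $|\psi(w)-\psi(\tilde w)|\ge\psi(|w-\tilde w|)$. Tanaka's formula and Jensen's inequality then yield
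\[
\delta(t)\ge\delta(0)+\int_0^t\psi(\delta(t'))\,dt'\ge t\,\psi(\delta(0)).
\]
On the other hand $\psi^{-1}$ is concave, so $\delta(t)\le\E\psi^{-1}(\lambda\cdot L_t)\le\psi^{-1}(\lambda\cdot\ell)$. Letting $t\to\infty$ shows that $\delta(0)=0$.
\end{proof}

\begin{lemma}\label{lem:w}
Let $d=1$ and $\ell>0$.
\begin{enumerate}
\item[(a)] $w^\lambda_\psi(\ell)$ is positive, and tends to infinity as $\ell\to\infty$ and as $\lambda\to\infty$.
\item[(b)] $w_\psi^\varepsilon(\ell/\varepsilon)\to\psi^{-1}(\ell)$ as $\varepsilon\to0$. In particular the function $(\lambda,\ell)\mapsto\psi'(w^\lambda_\psi(\ell))$ determines $\psi$.
\item[(c)] $w^\lambda_\psi$ depends continuously on $\psi$, locally uniformly in $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subadditivity gives $w(\ell')\le(1+\ell'/\ell)w(\ell)$, and $\E(1+L_t/\ell)^2=4+2t/\ell$ when $L_0=\ell$. So \eqref{mild} at $t=1$ and \eqref{conc} imply
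\[
\lambda\ell\le w(\ell)+(4+2/\ell)\,\psi(w(\ell)).
\]
This proves (a).

The functions $\ell\mapsto w^\varepsilon_\psi(\ell/\varepsilon)$ are nondecreasing, subadditive and bounded by $\psi^{-1}$, hence equicontinuous. They satisfy \eqref{mild} with $\lambda=1$ and with $P_t$ replaced by $P_{\varepsilon t}$. Any limit point $v$ thus satisfies $\psi(v(\ell))=\ell$. So the function in (b) determines $\psi'\circ\psi^{-1}=1/(\psi^{-1})'$, and hence $\psi$. The same compactness, together with uniqueness, gives (c).
\end{proof}

\subsection{The intensity of traps}

Suppose also that $\psi_k'(0)\to b$, and let $\Lambda_k$ be the function \eqref{Lx} for an $f_k$-branch. Since $f_k'(1)\to1$,
\begin{equation}\label{Lconv}
\Lambda_k(\ell)=\frac{\psi_k'(w_k(\ell))-\psi_k'(0)}{f_k'(1)}\longrightarrow\psi'(w(\ell))-b,\qquad\ell\ne0 .
\end{equation}
Here $w(\ell)>0$, by monotonicity and Lemma~\ref{lem:w}(a). The convergence is locally uniform away from the origin. The $\Lambda_k$ are uniformly bounded on bounded sets, and $\Lambda_k(0)=0$.

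\begin{proof}[End of the proof of Proposition~\ref{prop:w}]
Take critical $f_k$ with $\psi_k\to\psi$, so that $b=0$. Let $\Pi_k$ be $n$ times the law of $nF_0(\cdot/T)$, restricted to $\FF$. For $F\in\FF$ we have $(1\wedge\lambda)F(1)\le F(\lambda)\le(1\vee\lambda)F(1)$, and the sets $\{\varepsilon\le F(1)\le1/\varepsilon\}$ are compact. With $d=\lambda=1$,
\[
\Pi_k(F(1)>\varepsilon)\le2\Lambda_k(1/\varepsilon),\qquad\int_{F(1)\le\varepsilon}F(1)\,d\Pi_k\le2\varepsilon\Lambda_k(1/\varepsilon).
\]
By \eqref{conc} and \eqref{Lconv}, $\lim_k\varepsilon\Lambda_k(1/\varepsilon)\le2/\psi^{-1}(1/\varepsilon)$, which vanishes as $\varepsilon\to0$.

Add to $\FF$ a point corresponding to $F(1)=\infty$. Along a subsequence, $\Pi_k$ converges vaguely to a measure $\Pi$ on $\FF$ plus a finite mass $b'$ at this point. By the second bound above, small $F$ contribute nothing in the limit. Thus
\[
\psi'(w(\ell))=b'+\int\big(1-e^{-\sum_j\ell_jF(\lambda_j)}\big)\,d\Pi,\qquad\ell\ne0 .
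\]
Letting $\ell\to0$ gives $b'=\psi'(0)$, which is \eqref{Pi}. This formula determines the image of $\Pi$ under each map $F\mapsto(F(\lambda_j))_j$, and hence $\Pi$. Finally $\Lambda_\psi^\lambda(\ell)\le\psi'(\psi^{-1}(\lambda\ell))-\psi'(0)\to0$ as $\lambda\to0$, so $F(0+)=0$ almost everywhere.
\end{proof}

Letting $\ell\to\infty$ or $\lambda\to\infty$ in \eqref{Pi}, Lemma~\ref{lem:w}(a) gives
\begin{equation}\label{mass}
\Pi_\psi(\FF)=\int(1-e^{-\ell F(\infty)})\,d\Pi_\psi=\psi'(\infty)-\psi'(0)\qquad\text{for all }\ell>0 .
\end{equation}

\section{Convergence results for the IIC: proof of Theorems~\ref{thm:IIC} and~\ref{thm:array}}\label{s:IIC}

\subsection{The limit process}

By \eqref{Pi} and the exponential formula for Poisson processes, the clock \eqref{ssbm} satisfies
\begin{equation}\label{limitLT}
\E\Big[e^{-\sum_j(\lambda_j-\lambda_{j+1})\phi_{t_j}}\Bigm|B\Big]=\exp\Big(-\psi'(0)\max_{[0,t_d]}B-\int\Lambda_\psi^\lambda(\Delta l(x))\,dx\Big).
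\end{equation}
Since $\Lambda^\lambda_\psi\to0$ as $\lambda\to0$, the sum in \eqref{ssbm} is finite. By dominated convergence it is right-continuous and vanishes at $0$. Also $\phi_t\to\infty$, because either $\zeta<\infty$ or $\Pi_\psi\neq0$.

\begin{lemma}\label{lem:clock}
If $\psi'(\infty)=\infty$, then $\phi$ is strictly increasing before $\tau_\zeta$. In all cases, each fixed $t>0$ is almost surely a continuity point of $\phi^{-1}$.
\end{lemma}

\begin{proof}
Let $\psi'(\infty)=\infty$. During any rational time interval, the local time increases on some interval of space. By \eqref{mass}, the sum in \eqref{ssbm} then increases almost surely.

Let $\psi'(\infty)<\infty$. By \eqref{mass} the traps form a discrete set, and $F_i(\infty)=\infty$, so each $S^i$ is strictly increasing. Count $\zeta$ as a trap. A discontinuity $t>0$ of $\phi^{-1}$ is the value of $\phi$ during an excursion of $B$ away from the traps.

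Fix $\varepsilon>0$, and list the excursions that last longer than $\varepsilon$ or join two different traps. Suppose $B$ is at $x_i$, either at the end of one of these or at its first visit to a trap. The next listed excursion starts after an independent exponential amount $e$ of local time at $x_i$. Meanwhile $\phi$ increases by an independent copy of $S^i(e)$, which has no atoms because $S^i$ is strictly increasing. So almost surely no listed excursion has clock value $t$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Recovering the mechanism}

We use the first Ray--Knight theorem \cite[Ch.~XI]{RY}. For Brownian motion started at $0$ and stopped at $1$, the local time read downwards from $1$ is, up to a constant factor, a squared Bessel process started at $0$. Its dimension is $2$ on $[0,1]$ and $0$ below the origin. For the reflected process only the first part is present. In particular, with positive probability the local time is uniformly close to any given continuous nonnegative function that vanishes outside $(0,1)$.

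\begin{lemma}\label{lem:inj}
The law of $Z^\psi$ determines $\psi$.
\end{lemma}

\begin{proof}
The process is c\`adl\`ag. If $\psi'(\infty)=\infty$ it starts at $0$. Otherwise it starts at the first trap, whose position is exponential of rate $\psi'(\infty)$. So $\psi'(\infty)$ is determined. By Lemma~\ref{lem:w}(b), it is enough to recover the continuous function $\chi=\psi'\circ w_\psi^\lambda$ for each $\lambda>0$.

Suppose that $\psi'(\infty)=\infty$, so that $\phi^{-1}$ is continuous. The number of moves of $Z^\psi$ on the lattice $2^{-j}\N_0$ by time $t$, multiplied by $4^{-j}/2$, converges to $\phi^{-1}_t$. Let $H$ be the hitting time of $1$ by $Z^\psi$. Then $H=\phi(\tau_1)$ almost surely, and on $\{H<\infty\}$ the path $B|_{[0,\tau_1]}$ is a measurable function of $Z^\psi$. The law of $Z^\psi$ therefore determines
\[
\E\big[e^{-\lambda H}\mid B|_{[0,\tau_1]}\big]=\exp\Big(-\int_0^1\chi(l(x,\tau_1))\,dx\Big)
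\]
for almost every Brownian path. By the Ray--Knight theorem and continuity, it determines $\int_0^1\chi(\ell(x))\,dx$ for every continuous $\ell(\cdot)\ge0$ vanishing at $0$ and $1$. Approximating constants gives $\chi$.

Suppose that $\gamma:=\psi'(\infty)<\infty$. The traps, including $\zeta$, occur at rate $\gamma$, and each is absorbing with probability $\psi'(0)/\gamma$. Let $x_1<x_2$ be the first two. The process stays at $x_1$ until time $H=S^1(l(x_1,\tau_{x_2}))$ and then jumps to $x_2$. Here $H=\infty$ if $x_1$ is absorbing. Given the traps, $l(x_1,\tau_{x_2})$ is exponential with mean $x_2-x_1$. By \eqref{Pi},
\[
\E[e^{-\lambda H};\,x_2-x_1\in d\delta]=\gamma e^{-\gamma\delta}\,d\delta\int_0^\infty\frac{e^{-\ell/\delta}}{\delta}\Big(1-\frac{\chi(\ell)}\gamma\Big)\,d\ell .
\]
The left side depends only on the law of $Z^\psi$. Uniqueness of Laplace transforms gives $\chi$.
\end{proof}

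\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:array} and Corollary~\ref{cor:all}]
The function $\psi_k'(v)=n\E[1-(1-uv)^N]$ is a Bernstein function evaluated at $-u^{-1}\log(1-uv)$, and this argument tends to $v$. The existence of limit points in $\MM$ follows from the compactness of $\{\varepsilon\le F(1)\le1/\varepsilon\}$.

Suppose that $\psi_k\to\psi$. Up to a null set, $\{x:\Delta l(x)\neq0\}$ is the interval $[0,\max_{[0,t_d]}B)$. By \eqref{Lconv} with $b=0$ and dominated convergence, the product \eqref{product} converges almost surely to \eqref{limitLT}. Lemmas~\ref{lem:invert} and~\ref{lem:clock} give the stated convergence.

Conversely, if $X^k$ converges, then all limit points of $\psi_k$ yield the same law, and they coincide by Lemma~\ref{lem:inj}. We saw in Section~\ref{s:traps} that every $\psi$ occurs. The tightness in the corollary follows from Lemma~\ref{lem:invert}, since $0<\phi_1^{-1}<\infty$.
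\end{proof}

\begin{lemma}\label{lem:RV}
Let $f$ be critical. Suppose that $a(T)^2/T\to0$ and $a(T)\Psi'(2a(T)^2v/T)\to\psi'(v)$ for all $v>0$, where $\psi\in\MM$. Then $\Psi$ is regularly varying at $0$ with an index in $[1,2]$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the unique solution of $\gamma\psi'(\gamma^2)=1$. The map $n\mapsto n\Psi'(2n^2/T)$ is increasing and equals $1$ at $n(T)$, so $n(T)/a(T)\to\gamma$. Hence $\Psi'(uv)/\Psi'(u)\to\gamma\psi'(\gamma^2v)$ along $u=u(T)$. But $u(T)$ runs through all small positive numbers. So $\Psi'$ is regularly varying, and its index lies in $[0,1]$ by concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IIC}]
Under (ii) we have $\Psi'(uv)/\Psi'(u)\to v^{\alpha-1}$, and Theorem~\ref{thm:array} applies with \eqref{scale}. For $\alpha=1$ we have $\Pi_\psi=0$ and $\psi'(0)=1$, so $Z^\psi\equiv\zeta$.

Assume (i). No $Z^\psi$ vanishes identically. By Corollary~\ref{cor:all}, the ratio $a(T)/n(T)$ therefore stays away from $0$ and $\infty$; otherwise the limit in (i) would be infinite with positive probability, or zero. By concavity, $a(T)\Psi'(2a(T)^2/T)$ also stays away from $0$ and $\infty$. So Theorem~\ref{thm:array} applies with $n_k=a(T_k)$, for every sequence $T_k\to\infty$. It gives the hypothesis of Lemma~\ref{lem:RV}, and (ii) follows.
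\end{proof}

\section{Convergence results for the IPC: proof of Theorems~\ref{thm:IPC} and~\ref{thm:LLN}}\label{s:IPC}

\subsection{The structure of the cluster}

With the notation \eqref{kappa}, put $p=q/\theta$. Then $\theta$ is the survival probability of percolation with parameter $p$, and $p$ increases from $1/m$ to $1$ with $\theta$. We have $0<r<1$ and
\begin{equation}\label{diff}
\frac{d\theta}\theta=(1-r)\frac{dq}q,\qquad\frac{dp}p=r\,\frac{dq}q .
\end{equation}
The function $\kappa$ is increasing and $\kappa(0+)=0$. Moreover $K\le M$, and as $\theta\to0$ we have $K\to\infty$ and $K/M\to0$. A $p$-cluster conditioned to be finite is a Galton--Watson tree with generating function
\[
f_\theta(z)=\frac{g(1-p+(p-q)z)}{1-\theta},
\]
for which
\begin{equation}\label{ftheta}
f_\theta'(1)=1-r,\qquad f_\theta''(1)=p^2(1-\theta)g''(1-q)\le\frac{2r}\theta .
\end{equation}
The inequality holds because $\kappa\ge q^2g''(1-q)/2$.

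The next decomposition is due to \cite{AGHS} for regular trees; see \cite{MPR,GH} for Galton--Watson trees. We include the proof because we make no assumption on $\nu$.

\begin{lemma}\label{lem:structure}
The IPC is a tree with a backbone, and there is a nonincreasing sequence $(\Theta_x)_{x\ge0}$ with the following properties. Its distinct values, called levels, form a Poisson process of intensity $d\theta/\theta$ on $(0,\theta_*)$. The level $\theta$ is repeated an independent geometric number of times, with mean $1/r(\theta)$. Given $\Theta$, the branches are independent and $\B_x$ is an $f_{\Theta_x}$-branch.
\end{lemma}

\begin{proof}
For a vertex $v$, let $\omega(v)$ be the infimum of those $p$ for which an infinite path descends from $v$ along weights at most $p$. Set $\omega(v)=\infty$ if there is none. For an edge $e$ of weight $U_e$ leading down to $v$, put $\omega(e)=U_e\vee\omega(v)$. Before conditioning on survival, $\Pb(\omega(v)\le p)=\theta$ and $\Pb(\omega(e)\le p)=q$, and these laws have no finite atoms. Starting at the root $v_0$, pass from $v_x$ to $v_{x+1}$ along the descending edge that minimizes $\omega(e)$; the minimum equals $\omega(v_x)$. Let $\Theta_x$ be the value of $\theta$ at $p=\omega(v_x)$. Given survival, $\Theta_0$ is uniform on $(0,\theta_*)$.

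Given $\omega(v_x)=p$, the minimizing edge is conditioned on $\omega(e)=p$. In the identity $dq=\theta\,dp+p\,d\theta$, the first term is the event that $U_e=p>\omega(v_{x+1})$. Its conditional probability is $\theta\,dp/dq=r$, and on it $\Theta_{x+1}$ is uniform on $(0,\Theta_x)$. Otherwise $\Theta_{x+1}=\Theta_x$. In both cases the tree below $v_{x+1}$ is conditioned only on $\omega(v_{x+1})$. This gives the law of $\Theta$.

The other edges below $v_x$ are independent of the minimizing one. Their number has generating function $g'((1-q)z)/g'(1-q)$, and they are independently conditioned on $\omega(e)>p$. Each has weight below $p$ with probability $(p-q)/(1-q)$, and then carries a $p$-cluster conditioned to be finite. So the part of the $p$-cluster of $v_x$ that descends through these edges is an $f_{\Theta_x}$-branch. Call it $\B_x$.

Once $v_x$ is invaded, the boundary always contains an edge of the ray $(v_j)$ with weight at most $\omega(v_x)$, so no heavier edge is invaded later. Thus the IPC lies in the union of the ray and the finite branches. Being infinite, it contains the ray. Some edge of the ray beyond $v_x$ has weight exactly $\omega(v_x)$, and all of $\B_x$ is invaded before that edge.
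\end{proof}

\subsection{Estimates for an arbitrary offspring law}

Let $D(\theta)=\#\{x:\Theta_x>\theta\}$ and $\rho(\theta)=\sup_{y\ge\theta}1/r(y)$.

\begin{lemma}\label{lem:est}
There are $c,C>0$ such that the following hold for all small $\theta$, with $K=K(\theta)$ and $M=M(\theta)$.
\begin{enumerate}
\item[(a)] $\E\sum_{x:\Theta_x>\theta}|\B_x|\le M$.
\item[(b)] $\E D(\theta)=K$, $\operatorname{Var}D(\theta)\le2K\rho(\theta)$, and $\rho(\theta)\le CK$.
\item[(c)] With probability at least $c$,
\[
\sum_{x:\,M/8<M(\Theta_x)\le M}F_x\Big(\frac1{KM}\Big)\ge\frac cK .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $p,q,r$ are evaluated at a level $y\ge\theta$, unless another argument is shown.

(a) An $f_y$-branch has mean size $f_y''(1)/(r(1-r))$. The mean number of sites with level in $dy$ is $dy/(yr)$. By \eqref{diff} and \eqref{ftheta}, the product of the two is $(1-y)\,d\kappa(y)/\kappa(y)^2$. Now integrate.

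(b) The first two claims follow from Campbell's formulas. If $r(y)\ge1/8$ or $q\ge\theta_*/2$, then $1/r(y)$ is bounded. Otherwise consider the levels whose parameter lies in $[q,2q]$. Since $g''(1-z)$ is nonincreasing in $z$, the function $\kappa$ is at most $4\kappa(y)$ on these levels, so there $r\le4r(y)\le1/2$. By \eqref{diff} they contribute at least $\log2/(8r(y))$ to $K$.

(c) Let $\mathcal J=\{y:\kappa(\theta)\le\kappa(y)<8\kappa(\theta)\}$. For small $\theta$, both $y$ and $q$ are below $1/2$ on $\mathcal J$. Put $\ell=C_0K$, and choose $\lambda$ so that $s=1-e^{-2\lambda}$ equals $\kappa(\theta)/(8\ell)$. By (b), if $C_0\geq 1$ is large enough, then
\[
\ell s\le yr/8,\qquad s\le yr^2/10\qquad\text{for all }y\in\mathcal J .
\]

Consider a Galton--Watson tree $\tr$ with generating function $f_y$. By \eqref{ftheta} its offspring variance is at most $2r/y+r$. Hence $\E|\tr|=1/r$ and
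\[
\E|\tr|^2\le\frac{2r/y+r}{r^3}+\frac1{r^2}\le\frac4{yr^2}.
\]
By \eqref{rec}, $G-\Gamma=(s-\Gamma^2)/(1+\Gamma)$. Since $\E\Gamma=(1-r)\E G$ and $\Gamma\le s|\tr|$, we get
\[
r\,\E G\ge s-s\,\E\Gamma-\E\Gamma^2\ge s-\frac{5s^2}{yr^2}\ge\frac s2 .
\]
Therefore
\[
\E[1-e^{-\ell G}]\ge\frac{\ell s}{2r}-\frac{2\ell^2s^2}{yr^2}\ge v:=\frac{\ell s}{4r}.
\]
As $v\le y/32$, we have $(p-q)v\le q$. So the exponent $F$ of an $f_y$-branch satisfies
\[
\iota:=\E[1-e^{-\ell F(\lambda)}]\ge\frac1{1-r}\int_0^vf_y''(1-z)\,dz\ge\iota_0:=\frac{v\,p^2(1-y)\,g''(1-2q)}{1-r}.
\]
We have $\iota_0\le2r$. This is clear if $r\ge1/2$, and follows from \eqref{ftheta} otherwise. If $\mathcal G$ is the geometric number of sites at level $y$, then
\[
1-\E(1-\iota)^{\mathcal G}\ge\frac{\iota}{r+\iota}\ge\frac{\iota_0}{3r}.
\]
The exponential formula and \eqref{diff} now give
\[
-\log\E\exp\Big(-\ell\sum_{\Theta_x\in\mathcal J}F_x(\lambda)\Big)\ge\int_{\mathcal J}\frac{\iota_0}{3r}\frac{dy}y=\frac{\ell s}{12}\int_{\mathcal J}(1-y)\frac{d\tilde\kappa(y)}{\kappa(y)^2},
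\]
where $\tilde\kappa(y)=\int_0^qz\,g''(1-2z)\,dz$. Since $\kappa/4\le\tilde\kappa\le\kappa$, the function $\tilde\kappa$ increases by at least $\kappa(\theta)$ over $\mathcal J$. As $\ell s=\kappa(\theta)/8$, the right side is at least a positive constant. Thus $\ell\sum F_x(\lambda)\ge c$ with probability at least $c$. Finally $\lambda\le1/(KM)$, and the $F_x$ are nondecreasing.
\end{proof}

\begin{lemma}\label{lem:range}
There are $c,C>0$ such that, for all large $T$,
\[
\Pb\big(X^*_{CT}\ge K(\theta_T)/2\big)\ge c,\qquad\Pb\big(X^*_{cT}\le CK(\theta_T)\big)\ge c .
\]
\end{lemma}

\begin{proof}
Write $K,M,D$ for the values at $\theta_T$. By Lemma~\ref{lem:est}(b) and the Paley--Zygmund inequality, $D\ge K/2$ with probability bounded below. By (a) we may also require that the first $D$ branches have total size at most $CM$. On this event, the commute time identity bounds the quenched mean hitting time of $\lceil K/2\rceil$ by $CK(K+M)\le2CT$. Markov's inequality gives the first claim.

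For a large constant $R$, with probability bounded below, the event in (c) occurs and $D\le RK$. Independently, $\min_{x\le R}l(x,\tau_{R+1})\ge1$ with positive probability. On these events, the conditional expectation of $\exp(-\phi^{K,T}_{\tau_{R+1}})$ given $B$ and the tree is at most $e^{-c}$. So with probability bounded below, the walk makes more than $cT$ steps before $B$ reaches $R+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LLN}}

Suppose that $Kr\to\infty$. Then $\rho(\theta)=o(K(\theta))$, so $D(\theta)/K(\theta)\to1$ in probability. Put $n=K(\theta_T)$, and note that $n^2/T\to0$. For $j\in\mathbb Z$ define $\theta^j$ by $M(\theta^j)=8^jM(\theta_T)$. Since
\[
K(\theta^{j+1})-K(\theta^j)\le8\theta^jM(\theta^j)=\frac8{r(\theta^j)}=o(K(\theta^j)),
\]
we have $K(\theta^j)\sim n$ and $D(\theta^j)/n\to1$ for each fixed $j$.

On $\{t<\tau_1\}$, with probability tending to one, all sites visited by time $t$ have levels above $\theta^{-j}$. By \eqref{mean} and Lemma~\ref{lem:est}(a), such sites contribute at most $2\cdot8^{-j}\sup_xl(x,t)$ to the conditional mean of $\phi^{n,T}_t$ given $B$. As $j$ is arbitrary, $\phi^{n,T}_t\to0$ in probability on this event.

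On $\{t>\tau_1\}$, the function $l(\cdot,t)$ is bounded below near $1$ by some random $\delta>0$. Apply Lemma~\ref{lem:est}(c) at $\theta^1,\dots,\theta^j$. The $j$ events concern disjoint sets of levels, so they are independent. The sites involved lie at $(1+o(1))n$, and $K(\theta^i)M(\theta^i)\ge T$. Hence the sum of $nF_x(1/T)$ over these sites stochastically dominates $c/2$ times a binomial variable with parameters $j$ and $c$. With probability tending to one, the conditional expectation of $\exp(-\phi_t^{n,T})$ given $B$ and the tree is at most the exponential of $-\delta$ times this sum. Letting $j\to\infty$ shows that $\phi^{n,T}_t\to\infty$ in probability on this event.

Lemma~\ref{lem:invert} now applies with $\phi^{-1}\equiv\tau_1$, and gives $X_T/n\to1$.

Finally, let $\nu$ be attracted to a stable law of index $\alpha\le1$. Its truncated second moment is regularly varying with index $2-\alpha$. So $g''(1-q)$ is regularly varying with index $\alpha-2$, and $\kappa$, as a function of $q$, with index $\alpha$. We have $d(\theta/q)/dq=-\kappa/q^2$. If $\alpha<1$, Karamata's theorem gives $r\to1-\alpha$. Then $K(\theta)\sim|\log\theta|/(1-\alpha)$ and $|\log\theta_T|\sim\log T$. If $\alpha=1$, then $\theta/q$ is slowly varying, and hence so is $r(\theta)$. Karamata's theorem gives
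\[
K(\theta)r(\theta)=r(\theta)\int_\theta^{\theta_*}\frac{dy}{y\,r(y)}\longrightarrow\infty .\qquad\qed
\]

\subsection{Convergence to a continuous limit}

Suppose that $m<\infty$. Let $\Psi_\theta$ be the function $\Psi$ associated with $f_\theta$. Since $\Psi(mq)=mq-\theta$, we have
\begin{equation}\label{identity}
\Psi_\theta'(v)=mp\,\Psi'\big(mq+m(p-q)v\big)-\frac{\Psi(mq)}\theta,\qquad r(\theta)=\Psi'_\theta(0).
\end{equation}
As $\theta\to0$, we have $mp\to1$ and $mq\sim\theta$.

\begin{proposition}\label{prop:IPC}
Suppose that $\limsup_{\theta\to0}K(\theta)r(\theta)<\infty$. Then $m<\infty$, and near $0$ we have $\Psi'\asymp r\asymp1/K$ and $r(\theta)=O(\theta^\varepsilon)$ for some $\varepsilon>0$. Define $\psi_k$ from $\Psi$ by \eqref{array}. If $\psi_k\to\psi\in\MM$, then $\tilde Z^\psi$ is well defined and continuous, and $X^k\to\tilde Z^\psi$ locally uniformly. Among such limits $\psi$, the law of $\tilde Z^\psi$ determines $\psi$.
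\end{proposition}

\begin{proof}
\emph{Bounds.} By Lemma~\ref{lem:est}(b), $Kr\asymp1$. So $-\theta K'/K=1/(Kr)\ge\varepsilon$ near $0$, and therefore
\begin{equation}\label{power}
r(A\theta)\ge cA^\varepsilon r(\theta)\qquad\text{for $A\ge1$ and $A\theta$ small}.
\end{equation}
In particular $r(\theta)=O(\theta^\varepsilon)$. By \eqref{diff}, $\log p$ is bounded below, so $m<\infty$. Regarding $\kappa$ as a function of $q$ and integrating by parts,
\[
m\Psi'(mq)=\int_0^qg''(1-z)\,dz=\frac\kappa q+\int_0^q\frac{\kappa}{z^2}\,dz .
\]
Since $\kappa/q\asymp r$, the bound \eqref{power} gives $\Psi'\asymp r$.

Let $\psi_k\to\psi$. By \eqref{identity},
\begin{equation}\label{levelconv}
n\Psi'_{uy}(uv)\to(\psi^{[y]})'(v)\quad(v\ge0),\qquad nr(uy)\to r_\psi(y).
\end{equation}
Thus $r_\psi\asymp\psi'$, and $r_\psi$ satisfies \eqref{power} for all $A\ge1$ on $(0,\infty)$. It follows that $\psi'(0)=0$, that $\psi'(\infty)=\infty$, and that $\int_1^\infty dy/(yr_\psi(y))<\infty$.

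\emph{Convergence.} The intensity $d\theta/\theta$ is invariant under scaling. So we may take the levels to be the points $uy<\theta_*$ with $y\in\mathcal Y$, the level $uy$ being repeated $\lceil-e_y/\log(1-r(uy))\rceil$ times. Divided by $n$, this number tends to $e_y/r_\psi(y)$. The levels above $uA$ occupy a rescaled length of mean
\[
\frac{K(uA)}n\le\frac C{nr(uA)}\longrightarrow\frac C{r_\psi(A)},
\]
which is small for large $A$. Hence the endpoints of the rescaled interval occupied by each level converge in probability to those in the tiling that defines $y(\cdot)$.

Let $\phi^{k,A}$ be the part of the clock due to levels at most $uA$, and let $\phi^A$ be the part of the limiting clock due to labels at most $A$. Only finitely many of these labels meet a bounded interval. Condition on $B$ and on the marked process $\mathcal Y$. By \eqref{levelconv}, we may apply \eqref{Lconv} to each label $y$, with mechanism $\psi^{[y]}$ and $b=r_\psi(y)$. The product \eqref{product} for $\phi^{k,A}$ then converges in probability to
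\[
\exp\Big(-\int_{y(x)\le A}\Lambda^\lambda_{\psi^{[y(x)]}}(\Delta l(x))\,dx\Big).
\]
So $(B,\phi^{k,A})$ converges to $(B,\phi^A)$ in the sense of Lemma~\ref{lem:invert}. By \eqref{mean} and Lemma~\ref{lem:est}(a),
\[
\E[\phi^k_t-\phi^{k,A}_t\mid B]\le\frac{2n}TM(uA)\sup_xl(x,t)=\frac{\sup_xl(x,t)}{A\,nr(uA)} .
\]
This vanishes as $k\to\infty$ and then $A\to\infty$. In particular $\phi^k_t$ is tight, so $\phi_t=\lim_A\phi_t^A$ is finite, and $(B,\phi^k)$ converges to $(B,\phi)$. Each $(\psi^{[y]})'$ is unbounded, so $\phi$ is strictly increasing, as in Lemma~\ref{lem:clock}. Now apply Lemma~\ref{lem:invert}.

\emph{Identification.} As in Lemma~\ref{lem:inj}, both $B$ and $\phi$ can be read from $\tilde Z^\psi$. For $R\ge1$, let $\beta$ be the path of $B-R$ from time $\tau_R$ until it leaves $(-1,1)$. Let $l_\beta$ be its local time and $H$ the corresponding increment of $\phi$. The law of $\beta$ does not depend on $R$, and
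\[
\E[e^{-\lambda H}\mid\beta]=\E\Big[\exp\Big(-\int_{-1}^1\Lambda^\lambda_{\psi^{[y(R+x)]}}(l_\beta(x))\,dx\Big)\Bigm|\beta\Big].
\]
As $R\to\infty$ we have $y(R+x)\to0$, and $\psi^{[y]}\to\psi$ as $y\to0$. By Lemma~\ref{lem:w}(c), the right side tends to $\exp(-\int_{-1}^1\psi'(w^\lambda_\psi(l_\beta(x)))\,dx)$. This functional is therefore determined by the law of $\tilde Z^\psi$, for almost every $\beta$. The Ray--Knight theorem recovers $\psi'\circ w^\lambda_\psi$ as before, and Lemma~\ref{lem:w}(b) recovers $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:IPC}}

Condition (ii) holds if and only if $m<\infty$ and $\Psi(mq)=g(1-q)-1+mq$ is regularly varying with index $\alpha\in(1,2]$ \cite[Ch.~XIII, XVII]{Fel}. In that case \eqref{identity} gives $r(\theta)\sim(1-1/\alpha)\Psi'(\theta)$, and Karamata's theorem gives $Kr\to1/(\alpha-1)$. Proposition~\ref{prop:IPC}, with the scale \eqref{scale}, proves (i) and identifies the limit.

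Conversely, assume (i), and let $Z^*$ be the running maximum of the limit. We begin with Lamperti's scaling argument \cite{Lam}. Choose $t$ with $\Pb(Z^*_t>0)>0$. For $\gamma>0$, the variable $X^*_{\gamma Tt}$ converges in law to $Z^*_t$ when divided by $a(\gamma T)$, and to $Z^*_{\gamma t}$ when divided by $a(T)$. So $a(\gamma T)/a(T)$ has a finite limit $A(\gamma)$, and $Z^*_{\gamma t}$ has the law of $A(\gamma)Z^*_t$. Also $A(\gamma)A(1/\gamma)=1$, so $A(\gamma)>0$. Hence $\Pb(Z^*_{t'}>0)$ does not depend on $t'>0$, and by (i) it equals one. Continuity at time $0$ gives $A(\gamma)\to0$ as $\gamma\to0$, and thus $A(\gamma)\to\infty$ as $\gamma\to\infty$.

Lemma~\ref{lem:range} now shows that $a(T)\asymp K(\theta_T)$. We can therefore fix $\gamma$ such that $K(\theta_{\gamma T})\ge2K(\theta_T)$ for all large $T$. Then $M(\theta_{\gamma T})\le\gamma M(\theta_T)$, and
\[
K(\theta_T)\le\int_{\theta_{\gamma T}}^{\theta_T}M(y)\,dy\le\gamma\,\theta_TM(\theta_T)=\frac\gamma{r(\theta_T)} .
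\]
So the hypothesis of Proposition~\ref{prop:IPC} holds. Evaluating $K,M,r$ at $\theta_T$, we find
\[
\frac{2a(T)^2}T\asymp\frac KM=\theta_TKr\asymp\theta_T,\qquad a(T)\Psi'\Big(\frac{2a(T)^2}T\Big)\asymp Kr\asymp1 .
\]
For any $T_k\to\infty$, the mechanisms $\psi_k$ built with $n_k=a(T_k)$ thus have limit points in $\MM$. By Proposition~\ref{prop:IPC}, each limit point $\psi$ makes $\tilde Z^\psi$ equal in law to the limit in (i), and there is only one such $\psi$. By Lemma~\ref{lem:RV}, $\Psi$ is regularly varying with an index $\alpha\in[1,2]$. Finally $\Psi'(\theta)=O(\theta^\varepsilon)$, so $\alpha>1$. This proves (ii). \qed

\begin{thebibliography}{BCCR15}

\bibitem[AGHS08]{AGHS} O.~Angel, J.~Goodman, F.~den Hollander and G.~Slade. Invasion percolation on regular trees. \emph{Ann. Probab.} 36:420--466, 2008.

\bibitem[AGM13]{AGM} O.~Angel, J.~Goodman and M.~Merle. Scaling limit of the invasion percolation cluster on a regular tree. \emph{Ann. Probab.} 41:229--261, 2013.

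\bibitem[AL25]{AL} E.~Archer and T.~Lions. Quenched scaling limit of critical percolation clusters on Galton--Watson trees. arXiv:2501.12088.

\bibitem[ALW17]{ALW} S.~Athreya, W.~L\"ohr and A.~Winter. Invariance principle for variable speed random walks on trees. \emph{Ann. Probab.} 45:625--667, 2017.

\bibitem[BK06]{BK} M.~Barlow and T.~Kumagai. Random walk on the incipient infinite cluster on trees. \emph{Illinois J. Math.} 50:33--65, 2006.

\bibitem[BCCR15]{BCCR} G.~Ben Arous, M.~Cabezas, J.~\v{C}ern\'y and R.~Royfman. Randomly trapped random walks. \emph{Ann. Probab.} 43:2405--2457, 2015.

\bibitem[BCF17]{BCF} G.~Ben Arous, M.~Cabezas and A.~Fribergh. Backbone scaling limits for random walks on random critical trees. arXiv:1705.05883.

\bibitem[BGT87]{BGT} N.~Bingham, C.~Goldie and J.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[Cro08]{C08} D.~Croydon. Convergence of simple random walks on random discrete trees to Brownian motion on the continuum random tree. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 44:987--1019, 2008.

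\bibitem[Cro10]{C10} D.~Croydon. Scaling limits for simple random walks on random ordered graph trees. \emph{Adv. Appl. Probab.} 42, 2010. arXiv:1210.5866.

\bibitem[Cro18]{C18} D.~Croydon. Scaling limits of stochastic processes associated with resistance forms. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 54:1939--1968, 2018.

\bibitem[CK08]{CK} D.~Croydon and T.~Kumagai. Random walks on Galton--Watson trees with infinite variance offspring distribution conditioned to survive. \emph{Electron. J. Probab.} 13:1419--1441, 2008.

\bibitem[CM17]{CM} D.~Croydon and S.~Muirhead. Quenched localisation in the Bouchaud trap model with slowly varying traps. \emph{Probab. Theory Related Fields} 168, 2017.

\bibitem[CLG17]{CLG} N.~Curien and J.-F.~Le Gall. The harmonic measure of balls in random trees. \emph{Ann. Probab.} 45, 2017.

\bibitem[Duq09]{Duq} T.~Duquesne. Continuum random trees and branching processes with immigration. \emph{Stochastic Process. Appl.} 119, 2009.

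\bibitem[DLG02]{DLG} T.~Duquesne and J.-F.~Le Gall. \emph{Random trees, L\'evy processes and spatial branching processes}. Ast\'erisque 281, 2002.

\bibitem[Fel71]{Fel} W.~Feller. \emph{An Introduction to Probability Theory and its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem[GH22]{GH} R.~G\"undlach and R.~van der Hofstad. Invasion percolation on power-law branching processes. arXiv:2208.07827.

\bibitem[Kes86]{Kes} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22:425--487, 1986.

\bibitem[KR19]{KR} I.~Kortchemski and L.~Richier. Condensation in critical Cauchy Bienaym\'e--Galton--Watson trees. \emph{Ann. Appl. Probab.} 29:1837--1877, 2019.

\bibitem[Lam62]{Lam} J.~Lamperti. Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.} 104:62--78, 1962.

\bibitem[MPR17]{MPR} M.~Michelen, R.~Pemantle and J.~Rosenberg. Invasion percolation on Galton--Watson trees. arXiv:1711.10672.

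\bibitem[RY99]{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem[Sto63]{Sto} C.~Stone. Limit theorems for random walks, birth and death processes, and diffusion processes. \emph{Illinois J. Math.} 7:638--660, 1963.

\end{thebibliography}

\end{document}
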